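# A short proof of the differential embedding theorem for Novikov conformal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnikov and Nesterenko proved that a Novikov conformal algebra embeds into a commutative conformal algebra with a derivation if its locality function is uniformly bounded on a set of generators. We give a one-page proof, which uses the Leibniz rule, the binomial formula and one explicit ideal. The proof gives a stronger theorem: the bound may depend on the generator. We also give a short direct proof of the embedding theorem for ordinary Novikov algebras, on which both proofs rest.

## 1. Introduction

The ground field $\Bbbk$ has characteristic zero, and "commutative" includes "associative". A *Novikov algebra* is an algebra satisfying

$$(x\circ y)\circ z-x\circ(y\circ z)=(x\circ z)\circ y-x\circ(z\circ y),\qquad x\circ(y\circ z)=y\circ(x\circ z).$$

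A conformal algebra is called Novikov, or commutative, if its coefficient algebra is. Let $C$ be a commutative conformal algebra, and let $D$ be a derivation of $C$ commuting with $\partial$. The product $u\circ_\lambda v=(Du)_\lambda v$ turns $C$ into a Novikov conformal algebra $C^{(D)}$. A Novikov conformal algebra is *special* if it embeds into some $C^{(D)}$.

The *locality function* $N(u,v)$ of a conformal algebra is the least $N\ge0$ such that the $n$-th product of $u$ and $v$ vanishes for all $n\ge N$.

### Previous results

Dzhumadil'daev and Löfwall [DL] realized free Novikov algebras inside algebras of differential polynomials, with the product $x\circ y=x'y$. Bokut, Chen and Zhang [BCZ] proved that every Novikov algebra embeds in this way into a commutative algebra with a derivation. See [KS] for recent work on other varieties of ordinary algebras.

Kolesnikov and Nesterenko showed that quadratic Novikov conformal algebras are special [KN1]. In [KN2] they proved that a Novikov conformal algebra generated by a set $X$ is special if $N$ is bounded on $X\times X$. They also constructed a non-special algebra. Their theorem is used in [KL], and I know of no other proof of it.

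### What is new

**Theorem.** *Let $V$ be a Novikov conformal algebra generated by a set $X$. Suppose that for each $a\in X$ there is an integer $M_a$ such that*

$$N(a,c)\le M_a\quad\text{and}\quad N(c,a)\le M_a\qquad\text{for all }c\in X.\tag{H}$$

*Then $V$ is special. In particular, $V$ is special if $N$ is bounded on $X\times X$, or if $V$ is finitely generated.*

The theorem of [KN2] is the case where $M_a$ does not depend on $a$. Section 5 shows that (H) covers strictly more algebras, and that neither inequality in (H) can be dropped.

The main contribution is the simpler proof. The proof in [KN2] starts from [DL] and [BCZ] and has three further stages:

1. It constructs free Novikov conformal algebras, using the Dong lemma for Novikov algebras [BK].
2. It embeds these free algebras by comparing two differential ideals, through a case analysis with nested inductions.
3. It passes to quotients, using free commutative conformal algebras and a conformal version of the weight criterion of [DL].

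Here the first and third stages disappear, because we work with $V$ itself. The second is replaced by an ideal defined by annihilation conditions, which meets the coefficient algebra of $V$ trivially by definition. Locality modulo this ideal comes from a pigeonhole argument.

The proof is Section 3. Besides basic facts on formal distributions, it uses only the statement of [BCZ]. To keep the paper self-contained, Section 4 proves that statement too, without Gröbner–Shirshov bases and without [DL]. A reader who accepts [BCZ], as [KN2] does, can skip Section 4.

**Borrowed ideas.** The plan of making the derivatives of the generating series local over a differential envelope comes from [KN2], as does the reduction in case (ii) of Step 2. The grading is the weight of [DL]. The binomial splitting is the usual device in Dong's lemma, and is also used in [KN2]. Implication (3) is a variant of a classical observation in differential algebra. Section 4 uses the symmetric braces of Oudom and Guin [OG].

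## 2. Preliminaries

For series $f,g\in A[[z,z^{-1}]]$ over an algebra $A$, and for $n\ge 0$, put

$$(f_{(n)}g)(z)=\operatorname{Res}_w\,(w-z)^nf(w)g(z).\tag{1}$$

The pair $f,g$ is *local* if $(w-z)^nf(w)g(z)=0$ for some $n$. We use two standard facts [K, R].

**(F1)** Let $V$ be a conformal algebra. Its coefficient algebra $A$ is spanned by elements $v(n)$, where $v\in V$ and $n\in\mathbb Z$. The map $v\mapsto v(z)=\sum_n v(n)z^{-n-1}$ is injective. It takes $\partial$ to $d/dz$ and the $n$-th products to (1), and $(w-z)^{N(u,v)}u(w)v(z)=0$ for all $u,v\in V$. In particular, if $X$ generates $V$, then the elements $a(n)$ with $a\in X$ generate $A$.

**(F2)** (Dong's lemma.) A set of pairwise local series over a commutative algebra generates a commutative conformal algebra under $d/dz$ and the products (1).

A *differential algebra* is a commutative algebra $U$ with a derivation $u\mapsto u'$. We call it *graded* if $U=\bigoplus_{n\in\mathbb Z}U_n$ is a graded algebra and $U_n'\subseteq U_{n+1}$.

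**Proposition** ([BCZ]; proved in Section 4). *Every Novikov algebra $A$ is a subspace of $U_{-1}$ for some graded differential algebra $U$, in such a way that $x\circ y=x'y$ for all $x,y\in A$.*

The graded statement follows at once from the usual ungraded one. Given an embedding of $A$ into a differential algebra $(P,d)$, take $U=P[t,t^{-1}]$ with the derivation $ut^n\mapsto d(u)t^{n+1}$, and identify $x\in A$ with $xt^{-1}$.

In any differential algebra, the Leibniz rule gives

$$u'g_0g_1\cdots g_n=g_0\,(ug_1\cdots g_n)'-\sum_{i=1}^n g_i'\cdot ug_0\cdots\widehat{g_i}\cdots g_n,\tag{2}$$

where the hat marks an omitted factor. Thus, if $u$ annihilates the product of any $n$ of the elements $g_0,\dots,g_n$, then $u'$ annihilates the product of all of them. By induction on $p\ge 1$,

$$ug_1=\dots=ug_p=0\quad\Longrightarrow\quad u^{(p-1)}g_1\cdots g_p=0.\tag{3}$$

On series over $U$, a prime always denotes the derivation of $U$ applied to the coefficients. It commutes with multiplication by scalar polynomials in the formal variables. Every product of series below is a sum of polynomial multiples of products of series in distinct variables. Such products are well defined, and (2) and (3) apply to them.

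## 3. Proof of the Theorem

Let $A$ be the coefficient algebra of $V$. It is generated by

$$B=\{a(n): a\in X,\ n\in\mathbb Z\}.$$

Choose $U$ with $A\subseteq U_{-1}$ as in the Proposition, and replace $U$ by the differential subalgebra generated by $B$. This subalgebra is graded and contains $A$. As an algebra it is generated by the elements $x^{(r)}\in U_{r-1}$, where $x\in B$ and $r\ge0$.

### Step 1. An ideal that misses $A$

Let $B^k$ be the set of products in $U$ of $k$ elements of $B$. Define $J=\bigoplus_n J_n$ by

$$
J_n=\begin{cases}
\{u\in U_n:\ uB^{n+1}=0\},& n\ge0,\\
0,& n=-1,\\
\{u\in U_n:\ u'=0,\ uB'=0\},& n\le-2.
\end{cases}
$$

We claim that $J$ is a differential ideal. Let $u\in J_n$, $x\in B$ and $r\ge1$. It suffices to check that $u'$, $ux$ and $ux^{(r)}$ lie in $J$.

- If $n\ge0$, then $u'\in J_{n+1}$ by (2). The definition gives $ux\in J_{n-1}$ and $ux^{(r)}\in J_{n+r-1}$ directly.
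- If $n\le-2$, then $u'=0$, and so $ux^{(r)}=(ux')^{(r-1)}=0$. Also $(ux)'=0$ and $uxB'=0$, so $ux\in J_{n-1}$.

Since $J_{-1}=0$, the map $A\to U/J$ is injective.

### Step 2. Locality modulo $J$

Fix $a,b\in X$, possibly equal. Abbreviate the series $a(w)$ and $b(z)$ to $a$ and $b$, and put $\Delta=(w-z)^{M_a+M_b}$. We show that, for all $p,q\ge0$,

$$\text{the coefficients of }\ \Delta^m a^{(p)}b^{(q)}\ \text{ lie in }J,\qquad\text{where } m=\max(1,\,p+q-1).\tag{4}$$

Let $c\in X$. By (H) and (F1), the polynomial $(w-\zeta)^{M_a}$ annihilates both $a'c(\zeta)$ and $ac'(\zeta)$. Likewise $(z-\zeta)^{M_b}$ annihilates both $b'c(\zeta)$ and $bc'(\zeta)$. In particular,

$$\Delta a'b=\Delta ab'=0.\tag{5}$$

Since $w-z=(w-\zeta)-(z-\zeta)$, the binomial formula gives $\Delta=(w-\zeta)^{M_a}P+(z-\zeta)^{M_b}Q$ with $P,Q\in\Bbbk[w,z,\zeta]$. Multiplying by $c(\zeta)$, we obtain a splitting

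$$\Delta\, c(\zeta)=g+h,\qquad a'g=ag'=0,\qquad b'h=bh'=0.\tag{6}$$

**(i) $p,q\ge1$.** Here $m=p+q-1$, and the coefficients in (4) have degree $m-1\ge0$. So we must show that they annihilate $B^m$. Take $c_1,\dots,c_m\in X$ and split $\Delta c_i(\zeta_i)=g_i+h_i$ as in (6). Then

$$\Delta^m a^{(p)}b^{(q)}\,c_1(\zeta_1)\cdots c_m(\zeta_m)=a^{(p)}b^{(q)}\prod_{i=1}^{p+q-1}(g_i+h_i).$$

Each term of the expanded product has at least $p$ factors $g_i$ or at least $q$ factors $h_i$. By (3), applied to $u=a'$ or $u=b'$, it is annihilated by $a^{(p)}$ or by $b^{(q)}$. Hence the right-hand side is zero, as required.

**(ii) Exactly one of $p,q$ is zero.** By symmetry, let $q=0$. The case $p=1$ is (5). The step from $p$ to $p+1$ follows from (i) and the identity

$$\Delta^pa^{(p+1)}b=(\Delta^pa^{(p)}b)'-\Delta^pa^{(p)}b'.$$

**(iii) $p=q=0$.** The coefficients of $\Delta ab$ have degree $-2$. We have $(\Delta ab)'=0$ by (5). For every $c\in X$, we have $\Delta ab\,c'(\zeta)=ab(g'+h')=0$ by (6). So the coefficients lie in $J_{-2}$.

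### Step 3. The embedding

By (4), the series $a^{(p)}(z)$, where $a\in X$ and $p\ge0$, are pairwise local over $U/J$. By (F2), they generate a commutative conformal algebra $C$. The map $D:f\mapsto f'$ commutes with $d/dz$, is a derivation of the products (1), and sends generators of $C$ to generators. It therefore restricts to a derivation of $C$.

By (F1) and Step 1, the map

$$\iota:V\to(U/J)[[z,z^{-1}]],\qquad v\mapsto v(z),$$

is injective and takes $\partial$ to $d/dz$. Since $x\circ y=x'y$ on $A$, it satisfies $\iota(u\circ_{(n)}v)=(D\iota u)_{(n)}\iota v$. As $X$ generates $V$ and $\iota(X)\subseteq C$, it follows that $\iota(V)\subseteq C$. Thus $\iota$ embeds $V$ into $C^{(D)}$. ∎

## 4. A direct proof of the Proposition

Let $A$ be a Novikov algebra. We construct a map that evaluates differential polynomials of degree $-1$ in $A$, and then divide by the differential ideal generated by its kernel.

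**Operators.** Put $L_ax=a\circ x$ and $R_cx=x\circ c$. By the second Novikov identity, the operators $L_a$ generate a commutative algebra $\mathcal L\subseteq\operatorname{End}A$. The first identity gives

$$[R_c,L_a]=L_{a\circ c}-L_aL_c,\qquad [R_c,L_a]x=[R_x,L_a]c.$$

Since $[R_c,-]$ is a derivation and $\mathcal L$ is commutative, it follows that

$$[R_c,T]\in\mathcal L\quad\text{and}\quad[R_c,T]x=[R_x,T]c\qquad\text{for all }T\in\mathcal L.\tag{7}$$

**Braces.** We define elements $a\{c_1,\dots,c_p\}\in A$ that will play the role of $a^{(p)}c_1\cdots c_p$. Put $a\{c\}=a\circ c$ and

$$a\{c_1,\dots,c_p,c\}=a\{c_1,\dots,c_p\}\circ c-\sum_{i=1}^pa\{c_1,\dots,c_i\circ c,\dots,c_p\}.$$

We claim that $a\{c_1,\dots,c_p\}$ is symmetric in the $c_i$, and that the operator $T=a\{-,c_2,\dots,c_p\}$ lies in $\mathcal L$.

This is clear for $p=1$. If it holds for $p$, then an operator $L_{c_i}$ can be moved out of any slot of a brace of length $p$. The recursion therefore reads

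$$a\{-,c_2,\dots,c_p,c\}=[R_c,T]-\sum_{i=2}^pL_{c_i}\,a\{-,c_2,\dots,\widehat{c_i},\dots,c_p,c\}.\tag{8}$$

By (7) and the induction hypothesis, this operator lies in $\mathcal L$, and its value at $c_1$ is symmetric in $c_1$ and $c$. The recursion is also symmetric in $c_1,\dots,c_p$. This proves the claim for $p+1$.

**Evaluation.** Let $Y$ be a basis of $A$. Let $F=\Bbbk[y^{(p)}:y\in Y,\ p\ge0]$ be the algebra of differential polynomials, graded by $\deg y^{(p)}=p-1$. Identify $A$ with the span of $Y$ in $F_{-1}$.

A *block* is a monomial $\beta=a^{(p)}c_2\cdots c_p$ with $p\ge1$ and $a,c_i\in Y$. Put $T_\beta=a\{-,c_2,\dots,c_p\}\in\mathcal L$. Counting underived letters shows that every monomial of degree $-n\le0$ is a product of blocks and $n$ letters from $Y$. Define a linear map $\psi:F_{-1}\to A$ by

$$\psi(\beta_1\cdots\beta_s\,y)=T_{\beta_1}\cdots T_{\beta_s}\,y\qquad(s\ge0,\ y\in Y).$$

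This does not depend on the factorization. Indeed, the operators commute, so any $T_{\beta_j}$ may be applied first. The symmetry of braces then allows us to exchange $y$ with any underived letter of $\beta_j$. These exchanges generate all permutations of the underived letters.

For every block $\beta$, and all $f\in F_{-1}$ and $c\in A$, we have

$$\psi(\beta f)=T_\beta\psi(f),\qquad\psi(f'c)=\psi(f)\circ c.\tag{9}$$

The first equality holds by definition. For the second, we may assume that $c\in Y$ and that $f$ is a monomial, and we use induction on its number of blocks. The case $f\in Y$ is clear. For $\beta=a^{(p)}c_2\cdots c_p$,

$$\beta'c=a^{(p+1)}c_2\cdots c_pc+\sum_{i=2}^pc_i'\cdot a^{(p)}c_2\cdots\widehat{c_i}\cdots c_pc.$$

Here $c_i'$ is a block with operator $L_{c_i}$, so (8) gives $\psi(\beta'cf)=[R_c,T_\beta]\psi(f)$. If the second equality holds for $f$, then

$$\psi((\beta f)'c)=[R_c,T_\beta]\psi(f)+T_\beta R_c\psi(f)=R_c\psi(\beta f).$$

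This completes the induction.

**The quotient.** Let $K=\ker\psi$. By (9), $F_0K\subseteq K$ and $K'A\subseteq K$. Identity (2) then gives $K^{(n)}A^n\subseteq K$ by induction on $n$, where products are taken in $F$.

The differential ideal $I$ generated by $K$ is graded, and

$$I_{-1}=\sum_{n\ge0}F_{-n}K^{(n)}=\sum_{n\ge0}F_0A^nK^{(n)}=K.$$

Since $\psi$ is the identity on $A$, the space $A$ embeds into the component of degree $-1$ of $U=F/I$. Finally, (9) gives $x'y-x\circ y\in K$ for all $x,y\in A$. ∎

## 5. The hypothesis (H)

Each algebra below is a free $\Bbbk[\partial]$-module on the indicated basis, with $k$ ranging over the nonnegative integers. Products of basis elements that are not listed are zero. The conformal Novikov identities are

$$(a\circ_\lambda b)\circ_{\lambda+\mu}c-a\circ_\lambda(b\circ_\mu c)=(a\circ_\lambda c)\circ_{-\partial-\mu}b-a\circ_\lambda(c\circ_{-\partial-\mu}b),\tag{10}$$

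$$a\circ_\lambda(b\circ_\mu c)=b\circ_\mu(a\circ_\lambda c).\tag{11}$$

**Example 1: (H) is strictly weaker than uniform boundedness.** Take the basis $x_k,y_k$ with $x_k\circ_\lambda x_k=\lambda^ky_k$. All triple products vanish, so this is a Novikov conformal algebra. The generators $x_k$ satisfy (H) with $M_{x_k}=k+1$.

For each $k$, every generating set contains an element $g$ whose $x_k$-coordinate $f(\partial)$ is nonzero. The $y_k$-coordinate of $g\circ_\lambda g$ is $f(-\lambda)f(\partial+\lambda)\lambda^k$, so $N(g,g)>k$. Thus $N$ is unbounded on every generating set.

**Example 2: the first inequality in (H) is not enough.** Take the basis $x,v_k$ with $v_k\circ_\lambda x=(\partial+\lambda)^kv_k$. This is the non-special Novikov conformal algebra of [KN2, §4]. On this basis, $\sup_cN(a,c)$ is finite for each $a$.

**Example 3: the second inequality in (H) is not enough.** Take the basis $x,v_k,u_k,t_k$ with

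$$x\circ_\lambda v_k=\lambda^ku_k,\qquad x\circ_\lambda u_k=\lambda^kt_k,\qquad u_k\circ_\lambda x=-(-\partial-\lambda)^kt_k.$$

A triple product of basis elements vanishes unless its inner product is $x\circ v_k$ and its remaining factor is $x$. This leaves three checks:

- For $(a,b,c)=(x,x,v_k)$, both sides of (10) equal $-\lambda^k\mu^kt_k$.
- For $(a,b,c)=(x,v_k,x)$, both sides of (10) equal $-\lambda^k(-\partial-\lambda-\mu)^kt_k$.
- For $(a,b,c)=(x,x,v_k)$, both sides of (11) equal $\lambda^k\mu^kt_k$.

So this is a Novikov conformal algebra. It is generated by $X=\{x,v_0,v_1,\dots\}$, and $\sup_{c\in X}N(c,a)$ is finite for each $a\in X$.

If it were a subalgebra of some $C^{(D)}$, associativity of $C$ would give

$$(-1)^k\lambda^{2k}t_k=x\circ_\lambda(x\circ_{-\lambda}v_k)=\big((Dx)_\lambda Dx\big)_{(0)}v_k$$

for all $k$. The degree in $\lambda$ of the right-hand side is bounded independently of $k$, which is a contradiction. Hence the algebra is not special.
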